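# Integrability of the ABC Lotka–Volterra system by $\mathcal C^\infty$-structures: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all parameter values for which the three-dimensional Lotka–Volterra system of ABC type, with arbitrary growth rates, has a $\mathcal C^\infty$-structure with differentially algebraic coefficients. Up to cyclic permutation there are exactly five families, and each has a linear $\mathcal C^\infty$-symmetry. It follows that, when the growth rates are not all equal, exactly four families have a Liouvillian, or even differentially algebraic, first integral.

## 1. Introduction

A solvable structure allows one to integrate an involutive distribution by quadratures [1]. The weaker notion of $\mathcal C^\infty$-structure [2] reduces the integration to a sequence of Pfaffian equations. Pan-Collantes, Muriel and Ruiz [3] applied it to several differential equations, and it has since been adapted to Hamiltonian systems [4]. Smooth $\mathcal C^\infty$-structures always exist near a regular point, so the scope of the method depends on whether one can be written in closed form.

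We settle this question for the system

$$
\dot x=x(Cy+z+\lambda),\qquad \dot y=y(Az+x+\mu),\qquad \dot z=z(Bx+y+\nu),\tag{1}
$$

where the six parameters are complex and $ABC\neq0$. The Lotka–Volterra model integrated in [1, 3] is the two-parameter subfamily $ABC=-1$, $\lambda=\mu=\nu=0$.

Many integrable cases of (1) are known. The compatibility method of Strelcyn and Wojciechowski [5], applied to (1) in [6], searches for what would now be called a linear $\mathcal C^\infty$-symmetry. Darboux polynomials of low degree have also been used [8, 9]. Moulin Ollagnier [10] classified the Liouvillian first integrals of degree zero when $\lambda=\mu=\nu=0$, and Meng and Halburd [11] found all meromorphic solutions of (1). For unequal growth rates, the lists of first integrals known to us depend on an ansatz.

In this work no ansatz or degree bound is imposed, and the coefficients may involve any of the special functions used in [3]. We prove that the linear search nevertheless misses nothing: if (1) has such a $\mathcal C^\infty$-structure, then it has a linear $\mathcal C^\infty$-symmetry and belongs to one of five explicit families. The new content is the completeness of this list. We claim no novelty for the first integrals of the individual families, which are within reach of the methods above.

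Section 2 fixes the terminology. In Section 3 we state the classification and integrate the five families. All other parameter values are excluded in Section 4 for algebraic coefficients, and in Section 5 for differentially algebraic ones.

## 2. Preliminaries

Let $Z$ be the vector field of (1), let $K=\mathbb C(x,y,z)$, and let $\overline K$ be its algebraic closure. We write $\mathcal S(\cdot)$ for the span of a set of vector fields, and

$$\xi_1=dx/x,\qquad \xi_2=dy/y,\qquad \xi_3=dz/z .$$

Since (1) has no self-interaction terms, the 2-form $\Theta=Z\,\lrcorner\,(\xi_1\wedge\xi_2\wedge\xi_3)$ is closed.

**Definition 2.1** ([2], in dimension three). A vector field $X_1$ independent of $Z$ is a *$\mathcal C^\infty$-symmetry* if $[X_1,Z]\in\mathcal S(Z,X_1)$. Together with any third independent vector field $X_2$, it forms a *$\mathcal C^\infty$-structure* $\langle X_1,X_2\rangle$. This is a *solvable structure* if moreover $[X_1,Z]\in\mathcal S(Z)$ and $[X_2,\mathcal S(Z,X_1)]\subset\mathcal S(Z,X_1)$.

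Independence is understood on a dense open set. Giving $\mathcal S(Z,X_1)$ is equivalent to giving, up to a factor, a 1-form $\omega\ne0$ with

$$\omega(Z)=0,\qquad \omega\wedge d\omega=0.\tag{2}$$

These conditions imply $\mathcal L_Z\omega=\chi\omega$ for some function $\chi$. The method of [2, 3] first solves $\omega\equiv0$, and then a second Pfaffian equation on each leaf.

**Definition 2.2.** A meromorphic function on a domain of $\mathbb C^3$ is *differentially algebraic* if it generates, together with all its partial derivatives, a field of finite transcendence degree over $K$.

This class contains the algebraic, elementary and Liouvillian functions. It is closed under composition with solutions of algebraic ODEs, such as Bessel, Whittaker and elliptic functions.

## 3. $\mathcal C^\infty$-structures for the ABC system

The family (1) is preserved by the cyclic permutation

$$(x,y,z;\,A,B,C;\,\lambda,\mu,\nu)\mapsto(y,z,x;\,B,C,A;\,\mu,\nu,\lambda).$$

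**Theorem 3.1.** *Let $ABC\ne0$. The following statements are equivalent.*

(a) *System (1) has a $\mathcal C^\infty$-structure with differentially algebraic coefficients.*

(b) *System (1) has a linear $\mathcal C^\infty$-symmetry $X_1$.*

(c) *Up to cyclic permutation, the parameters belong to one of the following families.*

| Family | Conditions | $X_1$ |
|---|---|---|
| I | $\lambda=\mu=\nu$ | $x\partial_x+y\partial_y+z\partial_z$ |
| II | $ABC=-1,\ \ \nu=B(\mu-A\lambda)$ | $x\partial_x-ABz\partial_z$ |
| III | $C=1,\ \ AB=-1,\ \ \lambda=\nu$ | $x\partial_x+Bx\partial_z$ |
| IV | $C=1,\ \ \lambda=\nu,\ \ \mu=0$ | $x\partial_x+z\partial_z$ |
| V | $A=B=C=1,\ \ \mu=2\lambda=2\nu$ | $(x+y)\partial_x+2y\partial_y+(y+z)\partial_z$ |

**Corollary 3.2.** *Suppose that $\lambda,\mu,\nu$ are not all equal. In families II–V, system (1) has an elementary first integral and a rational solvable structure. In all other cases it has no nonconstant differentially algebraic first integral, and in particular no Liouvillian one.*

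The implication (b)$\Rightarrow$(a) is immediate. We prove (c)$\Rightarrow$(b) now, and (a)$\Rightarrow$(c) in Sections 4 and 5.

### 3.1. Integration of the five families

In each row of the table, $Z,X_1,\partial_y$ are independent, so we may take $X_2=\partial_y$.

**Family I.** Here $[X_1,Z]=Z-\lambda X_1$. With $u=x/z$ and $v=y/z$, the first Pfaffian equation is

$$v\bigl(A+(1-B)u-v\bigr)\,du-u\bigl(1-Bu+(C-1)v\bigr)\,dv\equiv0 .$$

Its Liouvillian integrability is the subject of [10]. On each leaf, the second equation is linear in $z$:

$$u\bigl(1-Bu+(C-1)v\bigr)\frac{dz}{du}=(Bu+v)z+\lambda .$$

For the other families we give a nonconstant function $F$ with $ZF=X_1F=0$. This proves that $\mathcal S(Z,X_1)=\ker dF$ is involutive. We also give a solution $G$ of the second Pfaffian equation, in which integrals are taken at fixed $F$.

**Family II** (see [6, 7]). Direct differentiation shows that we can take

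$$F=AB\log x-B\log y+\log z,\qquad G=ABx+y-Az+\nu\log y-\mu\log z .$$

In families III–V we have $C=1$ and $\lambda=\nu$. The functions $w=Bx-z$ and $\zeta=z/x$ then satisfy $Zw=w(y+\lambda)$ and $Z\log\zeta=w$.

**Family III.** Since $Z\log y=w/B+\mu$, we obtain

$$F=y+\lambda\log y-\frac wB-\mu\log w,\qquad G=\log\zeta-B\log y+B\mu\int\frac{dy}{y\,(w/B+\mu)} .$$

**Family IV.** From $Z\log(x/w)=z$ and $Z\log(z/w)=Bx$ we obtain

$$F=\log y-A\log\frac xw-\frac1B\log\frac zw,\qquad G=w-\lambda\log\zeta-e^F\!\int\zeta^{\frac1B-1}(B-\zeta)^{-A-\frac1B}d\zeta .$$

**Family V.** Put $v=w^2/y$ and $J=x+z-y-xz/y$. Both functions are annihilated by $X_1$, and

$$ZJ=\lambda(x+z-2y),\qquad Z\log v=-(x+z-2y),\qquad (x+z-2y)^2=w^2(1-4J/v).$$

Hence, with the branch of the square root equal to $(x+z-2y)/w$,

$$F=J+\lambda\log v,\qquad G=\log\zeta+\int\frac{dv}{v\sqrt{1-4(F-\lambda\log v)/v}} .$$

In all four cases $X_1G\ne0$, so $F$ and $G$ are independent and describe the orbits.

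*Proof of Corollary 3.2, assuming Theorem 3.1.* In families II–V the form $dF$ is rational and annihilates $Z$. Thus $dF=X\,\lrcorner\,\Theta$ for some rational vector field $X$. Both $dF$ and $\Theta$ are $Z$-invariant, so $[Z,X]\in\mathcal S(Z)$. Any rational $X'$ with $X'F=1$ completes a solvable structure $\langle X,X'\rangle$.

Conversely, the differential of a nonconstant differentially algebraic first integral satisfies (2), so statement (a) holds. $\square$

## 4. $\mathcal C^\infty$-structures with algebraic coefficients

From now on we rename $Cy$ as $y$ and put $(a,b,c)=(A,B,1/C)$. The system becomes

$$\dot x=x(y+z+\lambda),\qquad \dot y=y(x+az+\mu),\qquad \dot z=zf,\qquad f=bx+cy+\nu .$$

The change of variables $(x,y,z)\mapsto(az,cy,bx)$, which we call the *reflection*, acts on the parameters by

$$(a,b,c,\lambda,\mu,\nu)\mapsto(1/b,1/a,1/c,\nu,\mu,\lambda).$$

It interchanges the quantities

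$$\sigma=\nu-b\mu-c\lambda,\qquad \tilde\sigma=\lambda-\mu/a-\nu/c,$$

which satisfy

$$\sigma+c\tilde\sigma=-\mu(ab+c)/a.\tag{3}$$

Family II is given by $ab+c=\sigma=0$. Each of the five families is preserved by the reflection.

We decompose $Z=Z_0+zZ_1$, where

$$Z_0=L+fE,\quad L=x(y+\lambda)\partial_x+y(x+\mu)\partial_y,\quad E=z\partial_z,\quad Z_1=x\partial_x+ay\partial_y .$$

Note that $f=b(x+\mu)+c(y+\lambda)+\sigma$. The planar field $L$ has the first integral $H=x-y+\mu\log x-\lambda\log y$, with

$$dH=(x+\mu)\xi_1-(y+\lambda)\xi_2 .$$

Let $\Bbbk$ be the algebraic closure of $\mathbb C(x,y)$. **In Subsections 4.1–4.3 we assume $\lambda\neq\mu$.**

### 4.1. The planar subsystem

The first assertion below is classical (compare [15]). We include a proof that allows zero growth rates.

**Lemma 4.1.**

(i) *The only irreducible algebraic curves invariant under $L$ are $x=0$ and $y=0$.*

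(ii) *If $\rho\in\Bbbk$ and $L\rho=0$, then $\rho\in\mathbb C$.*

(iii) *If $\sigma\ne0$ and $e\in\mathbb Q\setminus\{0\}$, then $(L+ef)\rho=0$ has no nonzero solution in $\Bbbk$.*

*Proof.* Let $P$ be irreducible of degree $d\geq1$, divisible by neither $x$ nor $y$, with $LP=(k_0+k_1x+k_2y)P$. Restricting to the axes and comparing degrees gives $k_1=k_2=0$. The top homogeneous part of $P$ is then annihilated by $\partial_x+\partial_y$, so it is a multiple of $(x-y)^d$. The leading coefficients on the two axes now give $d\lambda=k_0=d\mu$, a contradiction. This proves (i).

By (i), a nonzero rational function $N$ for which $LN/N$ is a polynomial is a multiple of a monomial $x^iy^j$. In that case $LN/N=i(y+\lambda)+j(x+\mu)$. For (ii), apply this to the coefficients of the minimal polynomial of $\rho$. For (iii), the norm of a nonzero solution of degree $n$ satisfies $LN/N=-nef$, which forces $\sigma=0$. $\square$

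We shall use two further facts repeatedly.

- An inhomogeneous linear differential system over $\mathbb C(x,y)$ with a solution over $\Bbbk$ has a rational solution, namely the average of the conjugates.
- If a rational function or 1-form has a pole along an irreducible curve other than the axes, then its Lie derivative along $L$ has a pole of higher order there. This follows from Lemma 4.1(i).

Call $(p,q)\in\mathbb C^2$ *admissible* unless either $\mu=0$ and $p\in\mathbb Z_{>0}$, or $\lambda=0$ and $q\in\mathbb Z_{>0}$. Let $s$ be an indeterminate. The next lemma is an algebraic substitute for integration against $x^py^qe^{sH}\xi_1\wedge\xi_2$.

**Lemma 4.2.** *If $(p,q)$ is admissible, there is a $\mathbb C(s)$-linear map $\ell:\mathbb C(s)(x)[y^{\pm1}]\to\mathbb C(s)$ with $\ell(1)=1$ such that, for all $g$,*

$$\ell\bigl((x\partial_x+p)g\bigr)=-s\,\ell\bigl((x+\mu)g\bigr),\qquad \ell\bigl((y\partial_y+q)g\bigr)=s\,\ell\bigl((y+\lambda)g\bigr).\tag{4}$$

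*Proof.* Let $\delta=x\partial_x+p+s(x+\mu)$, and suppose that $\delta g=1$ with $g\in\mathbb C(s)(x)$. Then $g$ has no pole at a finite point $x\neq0$. A pole of order $i$ at $0$ would require $p-i+s\mu=0$, which admissibility excludes. So $g$ is a polynomial, and $\delta g$ is zero or has positive degree, a contradiction.

Hence there is a linear functional $\ell_1$ on $\mathbb C(s)(x)$ that vanishes on the image of $\delta$ and has $\ell_1(1)=1$. The operator $y\partial_y+q-s(y+\lambda)$ gives a functional $\ell_2$ in the same way. Take $\ell=\ell_1\otimes\ell_2$. $\square$

**Lemma 4.3.** *Let $(p,q)$ be admissible and let $\kappa,\alpha,\beta,\gamma\in\mathbb C$. Suppose that a planar 1-form $\eta$ over $\Bbbk$ satisfies*

$$d\eta=(\kappa\,dH-p\xi_1-q\xi_2)\wedge\eta,\qquad \eta(L)=\alpha(x+\mu)+\beta(y+\lambda)+\gamma .$$

*Then $\gamma=0$ and $\alpha p=\beta q$.*

*Proof.* We may assume that $\eta$ is rational. By the hypotheses and Cartan's formula, off the axes $\mathcal L_L\eta$ has no pole of higher order than $\eta$. Thus $\eta=P\xi_1+Q\xi_2$ with Laurent polynomials $P,Q$, and $\eta(L)=(y+\lambda)P+(x+\mu)Q$. The first hypothesis reads

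$$(x\partial_x+p)Q-(y\partial_y+q)P=\kappa\,\eta(L).$$

Applying (4) gives $(s+\kappa)\,\ell(\eta(L))=0$. Taking $g=1$ in (4) gives $\ell(x+\mu)=-p/s$ and $\ell(y+\lambda)=q/s$. Therefore $\gamma+(\beta q-\alpha p)/s=0$ in $\mathbb C(s)$. $\square$

### 4.2. Expansion along the plane $z=0$

Embed $\overline K$ in the field of Puiseux series in $z$ over $\Bbbk$. The embedding commutes with the partial derivatives, because derivations extend uniquely to algebraic extensions. The *order* of a series is its lowest exponent.

We use the auxiliary vector field $Y=(x\partial_x+cE)/(x+\mu)$, which satisfies

$$dH(Y)=1,\quad [E,Y]=0,\quad [Z_0,Y]=\varphi\,(Z_0-\sigma E),\qquad \varphi=-\frac{x}{(x+\mu)^2}.\tag{5}$$

**Proposition 4.4.** *Suppose that (2) has a nonzero solution over $\overline K$.*

(i) *If $\sigma=0$ and $(c,b)$ is admissible, then $ab+c=0$.*

(ii) *If $\sigma\neq0$, there is $h\in\mathbb C[x^{\pm1},y^{\pm1}]$ such that*

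$$(L+f)h=a(y+\lambda)-(x+\mu).\tag{6}$$

*Proof.* Scale $\omega$ so that the least order of its components in the basis $\xi_1,\xi_2,\xi_3$ is zero. Put $R=\omega(E)$.

**Case 1: $R$ has order zero.** Dividing by $R$, write $\omega=\xi_3+\sum_{e\geq0}z^e\eta_e$, with planar 1-forms $\eta_e$ over $\Bbbk$. The equation $\omega(Z)=0$ gives

$$\eta_0(L)=-f,\qquad \eta_e(L)=0\ \ (0<e<1),\qquad \eta_1(L)=-\eta_0(Z_1).$$

The equation $\omega\wedge d\omega=0$ gives

$$d\eta_e=\sum_{e'+e''=e}e''\,\eta_{e'}\wedge\eta_{e''}.$$

The forms $\eta_e$ with $0<e<1$ are all proportional to $dH$. Consequently $d\eta_0=0$ and $d\eta_1=\eta_0\wedge\eta_1$.

Lemma 4.3, applied to $\eta_0$ with $p=q=\kappa=0$, yields $\sigma=0$. It follows that $\eta_0=\kappa\,dH-c\xi_1-b\xi_2$ for some $\kappa\in\Bbbk$. Since $\eta_0$ is closed, $L\kappa=0$, so $\kappa$ is constant. Then

$$\eta_1(L)=-\kappa(x+\mu)+\kappa a(y+\lambda)+(ab+c).$$

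If $(c,b)$ is admissible, Lemma 4.3 applied to $\eta_1$ gives $ab+c=0$.

**Case 2: $R$ has positive order or vanishes.** The leading term of $\omega$ is planar and annihilates $L$, so it is a multiple of $dH$. We may therefore normalize $\omega(Y)=1$, and the leading term becomes $dH$.

Evaluate $\mathcal L_Z\omega=\chi\omega$ on $Y$. Using (5) and $\omega(Z_0)=-z\,\omega(Z_1)$, we find $\chi=\sigma\varphi R+O(z)$. Evaluating on $E$, with $[Z,E]=-zZ_1$, gives $ZR+z\,\omega(Z_1)=\chi R$. Hence, modulo terms of order greater than one,

$$Z_0R+z\bigl(x+\mu-a(y+\lambda)\bigr)\equiv\sigma\varphi R^2.\tag{7}$$

If $\sigma\ne0$, a leading term $z^e\rho$ of $R$ with $0<e<1$ would satisfy $(L+ef)\rho=0$, contrary to Lemma 4.1. So the right-hand side of (7) is negligible for every value of $\sigma$, and the coefficient of $z$ in $R$ solves (6). By the two facts following Lemma 4.1, equation (6) has a Laurent polynomial solution $h$.

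Finally, if $\sigma=0$ and $(c,b)$ is admissible, apply Lemma 4.3 to $\eta=dh+h(c\xi_1+b\xi_2)$. Here $(p,q,\kappa)=(c,b,0)$ and $(\alpha,\beta)=(-1,a)$, so $-c=ab$. $\square$

### 4.3. Laurent solutions of equation (6)

**Lemma 4.5.** *Let $\sigma\neq0$ and let $h$ be a Laurent polynomial solution of (6).*

(i) *If $h$ contains negative powers of $x$, then $\mu\ne0$ and the lowest such power is $x^{-c}$. Its coefficient is a multiple of $y^j$, where $j\mu+\nu=c\lambda$ and $j\ne-b$. If $c\ge2$, then $\lambda/\mu\in\mathbb Z_{\ge2}$.*

(ii) *If $h$ contains negative powers of $y$, then $\lambda\neq0$ and the lowest such power is $y^{-b}$. Its coefficient is a multiple of $x^i$, where $i\lambda+\nu=b\mu$. If $b\geq2$, then $\mu/\lambda\in\mathbb Z_{\ge2}$.*

(iii) *If $h$ contains no negative power of $x$, $\tilde\sigma\neq0$ and $\mu\neq\nu$, then $|\lambda|<|\mu|<|\nu|$.*

*Proof.* Write $\theta=y\partial_y$ and $h=\sum_i h_i(y)x^i$. The coefficient of $x^i$ in $(L+f)h$ is

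$$\bigl(\mu\theta+(i+c)y+i\lambda+\nu\bigr)h_i+(\theta+b)h_{i-1}.\tag{8}$$

We need the following observation, obtained by comparing highest and lowest terms.

$(*)$ If a Laurent polynomial $g(y)$ satisfies $(\mu\theta+py+q)g=\kappa y^j$ with $p\kappa\neq0$, then $g$ has degree $j-1$. Its lowest exponent is therefore $j-N$ for some $N\ge1$, and $q+(j-N)\mu=0$.

(i) For the lowest index $i<0$, expression (8) vanishes and $h_{i-1}=0$. The highest power of $y$ gives $i=-c$, so $(\mu\theta+\nu-c\lambda)h_{-c}=0$. If $\mu=0$, this implies $\sigma=0$, which is excluded. Hence $h_{-c}=\kappa y^j$ with $\kappa\ne0$ and $j\mu+\nu=c\lambda$. Moreover $(j+b)\mu=-\sigma\neq0$.

If $c\ge2$, then (8) also vanishes for $i=1-c$, that is,

$$(\mu\theta+y+\lambda-j\mu)h_{1-c}=-(j+b)\kappa y^j .$$

By $(*)$, $\lambda=N\mu$. Since $\lambda\ne\mu$, we have $N\ge2$.

(ii) The proof of (i) used only that the right-hand side of (6) is a polynomial. It remains valid after exchanging $(x,\lambda,c)$ with $(y,\mu,b)$.

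(iii) The coefficient of $x^0$ in (6) gives

$$(\mu\theta+cy+\nu)(h_0-a/c)=a\tilde\sigma .$$

By $(*)$, $h_0$ contains $y^{-N}$, where $N\geq1$ and $\nu=N\mu$. Since $\mu\neq\nu$, we have $\mu\ne0$ and $N\ge2$. Now (ii) gives $b\geq N\geq2$, and hence $\mu/\lambda\in\mathbb Z_{\ge2}$. $\square$

### 4.4. Determination of the parameters

Suppose that the growth rates are not all equal. If two of them coincide, use a cyclic permutation to make $\mu$ the third. Otherwise, make $\mu$ one of largest modulus. In both cases,

$$\mu\notin\{\lambda,\nu\},\qquad\text{and either }\ \lambda=\nu\ \text{ or }\ |\mu|\geq\max(|\lambda|,|\nu|).\tag{9}$$

Condition (9) is preserved by the reflection. The preceding results therefore apply both to the system and to its reflection.

**Proposition 4.6.** *If (9) holds and (2) has a nonzero solution over $\overline K$, then the parameters belong to one of the families II–V.*

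*Proof.* **Case 1: $\sigma\tilde\sigma=0$.** After a reflection we may assume $\sigma=0$. There are three possibilities.

- If $(c,b)$ is admissible, Proposition 4.4 gives family II.
- If $\mu=0$, then (9) forces $\lambda=\nu\neq0$, and $\sigma=0$ gives $c=1$. This is family IV.
- If $\lambda=0$ and $b\in\mathbb Z_{>0}$, then $\nu=b\mu$. Since $\nu\neq\mu$, we have $b\geq2$. Thus $\nu\ne\lambda$ and $|\nu|>|\mu|$, contrary to (9).

**Case 2: $\sigma\tilde\sigma\neq0$.** Let $h$ be given by Proposition 4.4. The conclusion of Lemma 4.5(iii) contradicts (9), so $h$ contains negative powers of $x$. Hence $c\in\mathbb Z_{>0}$ and $\mu\neq0$. The reflected system gives $1/c\in\mathbb Z_{>0}$, so $c=1$.

The coefficient of $x^{-1}$ in $h$ is a nonzero multiple of $y^j$, where $j=(\lambda-\nu)/\mu$. The reflection changes the sign of $j$, so we may assume $j\le0$.

Suppose first that $j<0$. Lemma 4.5(ii) shows that $b$ is an integer with $b\geq-j$. Since $b\neq-j$, we have $b\ge2$, and so $\mu=N\lambda\ne0$ with $N\geq2$. Then $\nu=(1-jN)\lambda$ satisfies $\nu\neq\lambda$ and $|\nu|>|\mu|$, contrary to (9).

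Therefore $j=0$ and $\lambda=\nu$. If $ab=-1$, we are in family III. Assume $ab\neq-1$, and write

$$h=\frac\kappa x+\sum_m g_m(x)y^m,\qquad g_m\in\mathbb C[x].$$

Since $(L+f)x^{-1}=b$, the sum is mapped by $L+f$ to $ay-x+\text{const}$. The coefficient of $y^{m}$ in this image is

$$(x\partial_x+1)g_{m-1}+\bigl(\lambda x\partial_x+(m+b)x+m\mu+\lambda\bigr)g_m .$$

The operator $x\partial_x+1$ is injective and preserves degrees on $\mathbb C[x]$. Starting from the highest power of $y$, we find successively

$$g_m=0\ \ (m>0),\qquad g_0=a,\qquad g_{-1}=-\tfrac12(ab+1)x+\text{const},\qquad \deg g_{-m}\leq m\ \ (m\ge1).$$

In particular $g_{-1}\ne0$. By Lemma 4.5(ii), $g_{-b}$ is a nonzero multiple of $x^i$, with $0\le i\le b$ and $(i+1)\lambda=b\mu$.

If $b\geq2$, the same lemma gives $\mu/\lambda\ge2$. Then $i+1\geq2b$, which is incompatible with $i\le b$. Hence $b=1$, $i=1$ and $\mu=2\lambda$. The reflected system satisfies the same hypotheses, so $1/a=1$. This is family V. $\square$

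## 5. $\mathcal C^\infty$-structures with differentially algebraic coefficients

Assume now that the parameters belong to none of the five families or their cyclic permutations, and arrange (9). By Proposition 4.6, equation (2) has no nonzero solution over $\overline K$. In particular, the field of constants of $(\overline K,Z)$ is $\mathbb C$.

If $\sigma=\tilde\sigma=0$, then (3) gives $ab+c=0$ or $\mu=0$, which leads to family II or IV as above. After a reflection we may therefore assume

$$\lambda\ne\mu,\qquad\sigma\ne0 .$$

We follow the strategy of Casale [13] for the first Painlevé equation, which is to exclude invariant foliations and invariant connections. We express it through variational equations, as in [14]. For Liouvillian first integrals alone, the reduction to algebraic 1-forms in [12] could be used instead.

### 5.1. Invariant connections

Let $\mathcal N$ be the space of vector fields over $\overline K$ modulo $\mathcal S(Z)$. On $\mathcal N$ put $DX=[Z,X]$. By an *invariant connection* we mean a connection $\nabla$ on $\mathcal N$ such that $\nabla_Z=D$ and, modulo $Z$,

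$$\nabla_XX'-\nabla_{X'}X=[X,X'],\qquad D\nabla_XX'=\nabla_{[Z,X]}X'+\nabla_XDX'.\tag{10}$$

Locally, this is a torsion-free connection on the space of orbits.

**Lemma 5.1.** *There is no invariant connection.*

*Proof.* Use the basis $E,Y$ of $\mathcal N$, and write

$$\nabla_EE=U_1E+U_2Y,\qquad \nabla_EY=\nabla_YE=V_1E+V_2Y,\qquad \nabla_YY=W_1E+W_2Y .$$

The matrix of $Z,E,Y$ in the basis $x\partial_x,y\partial_y,z\partial_z$ is regular and invertible at the generic point of $z=0$. Thus (10) is a linear system for the six unknowns, and its coefficients are regular there. Modulo $z$, these coefficients are the ones obtained by using $Z_0$ in place of $Z$.

Put $\psi=-\sigma\varphi$ and $Tg=x\partial_x\bigl(g/(x+\mu)\bigr)$. By (5),

$$[Z_0,Y]=\varphi Z_0+\psi E,\qquad \varphi=T1,\qquad Y\psi+\varphi\psi=T\psi .$$

The system for $Z_0$ is therefore

$$
\begin{aligned}
Z_0U_2&=0, & Z_0U_1&=-\psi U_2,\\
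Z_0V_2&=\psi U_2, & Z_0V_1&=\psi(U_1-V_2),\\
Z_0W_2&=2\psi V_2, & Z_0W_1&=T\psi+\psi(2V_1-W_2).
\end{aligned}\tag{11}
$$

Suppose that the least order $e$ of the unknowns is negative. Their coefficients of $z^e$ then satisfy the homogeneous part of (11), with $L+ef$ in place of $Z_0$. The first nonzero coefficient in the list $U_2,U_1,V_2,V_1,W_2,W_1$ is annihilated by $L+ef$, contrary to Lemma 4.1(iii). So all unknowns have nonnegative order, and their constant terms solve (11) over $\Bbbk$, with $L$ in place of $Z_0$.

We claim that, for $g\in\Bbbk$ and $\alpha,\beta\in\mathbb C$,

$$Lg=\alpha T\psi+\beta\psi\quad\Longrightarrow\quad\alpha=\beta=0.\tag{12}$$

Indeed, we may take $g$ rational, and then $g\in\mathbb C(x)[y^{\pm1}]$ by the pole argument. The functional of Lemma 4.2 with $p=q=0$ satisfies $\ell\circ L=0$ and $\ell\circ T=-s\ell$. Hence $\sigma(\beta s-\alpha s^2)=0$, which proves (12).

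Now apply Lemma 4.1(ii) and (12) to the constant terms.

1. The first equation of (11) shows that $U_2$ is constant.
2. The second and third show that $U_2=0$ and that $U_1,V_2$ are constant.
3. The fourth and fifth show that $U_1=V_2=0$ and that $V_1,W_2$ are constant.

The last equation then contradicts (12). $\square$

### 5.2. The variational equations

Let $G_n$ be the group of $n$-jets of area-preserving germs of $(\mathbb C^2,0)$. It is connected, and $G_1=SL_2$. Its Lie algebra is $S^2\oplus\dots\oplus S^{n+1}$ with the truncated Poisson bracket. Here $S^j$ is the irreducible $SL_2$-module of binary forms of degree $j$.

Let $\mathcal P_n$ be the bundle of $n$-jets of pairs $(u,v)$ of local first integrals that vanish at the base point and satisfy $du\wedge dv=\Theta$. It is an algebraic principal $G_n$-bundle over a Zariski open subset of $\mathbb C^3$. Transport by the flow lifts $Z$ to $\mathcal P_n$, and the lift commutes with $G_n$.

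Over $(\overline K,Z)$, this lift is a linear differential system with matrix in the Lie algebra of $G_n$. We use the following standard facts of Picard–Vessiot theory [16, Chapter 1].

- Its Galois group $\Gamma_n$ is an algebraic subgroup of $G_n$. It is connected, because $\overline K$ is algebraically closed, and it projects onto $\Gamma_m$ for $m\le n$.
- A fixed point of $\Gamma_n$ in a homogeneous space $G_n/G'$ gives a $Z$-invariant section of $\mathcal P_n/G'$ over $\overline K$.
- If $\Gamma_n=G_n$, the coordinate ring of $\mathcal P_n$ over $\overline K$ is the Picard–Vessiot ring, which is differentially simple. Then $\mathcal P_n$ has no proper nonempty $Z$-invariant closed subvariety over $\overline K$, and neither has any quotient $\mathcal P_n/G'$.

**Proposition 5.2.** *$\Gamma_n=G_n$ for every $n\geq1$.*

*Proof.* A proper connected subgroup of $SL_2$ fixes a line. If $\Gamma_1$ were such a subgroup, we would obtain a $D$-invariant line in $\mathcal N$, that is, an algebraic $\mathcal C^\infty$-symmetry. Hence $\Gamma_1=SL_2$.

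Next, $G_2=SL_2\ltimes S^3$. By irreducibility, the Lie algebra of $\Gamma_2$ either contains $S^3$ or meets it trivially. In the latter case $\Gamma_2$ is semisimple, so its affine action on $G_2/SL_2\cong S^3$ has a fixed point.

A 2-jet $(u,v)$ modulo $SL_2$ determines, at its base point, the torsion-free connection for which $du$ and $dv$ are parallel. The fixed point would therefore give an invariant connection, contrary to Lemma 5.1. Thus $\Gamma_2=G_2$.

Finally, $\{S^3,S^j\}=S^{j+1}$ for $j\ge3$, because this space is a nonzero submodule of $S^{j+1}$. A subalgebra of $S^3\oplus\dots\oplus S^{n+1}$ that projects onto $S^3$ is therefore the whole algebra. Since $\Gamma_n$ projects onto $G_2$, it equals $G_n$. $\square$

*Proof of (a)$\Rightarrow$(c) in Theorem 3.1.* Suppose that (c) fails and that $\omega\ne0$ solves (2) with differentially algebraic coefficients. These coefficients and their derivatives generate a field $\mathcal F$ of finite transcendence degree over $K$. Locally, $\omega$ defines a line field on the two-dimensional space of orbits.

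The $(n-1)$-jets of line fields at $0\in\mathbb C^2$ form a variety of dimension $n(n+1)/2$. The group $G_n$ acts transitively on it, since every germ of line field can be straightened by an area-preserving map. So this variety has the form $G_n/G'$, and the jet of $\omega$ is a $Z$-invariant point of $\mathcal P_n/G'$ with coordinates in $\mathcal F\overline K$.

The Zariski closure of this point over $\overline K$ is $Z$-invariant. By Proposition 5.2, it is all of $\mathcal P_n/G'$. Consequently

$$\operatorname{tr.deg}(\mathcal F/K)\ \geq\ n(n+1)/2\qquad\text{for every } n,$$

a contradiction. $\square$

## 6. Concluding remark

Theorem 3.1 gives the exact range of the $\mathcal C^\infty$-structure method, with differentially algebraic coefficients, on the six-parameter family (1). In particular, if growth rates are added to the model of [1, 3], the method applies precisely in families I–III, up to cyclic permutation. For $A=B=C=-1$, for example, the condition is $\lambda=\mu=\nu$ or $\lambda+\mu+\nu=0$.

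The classification concerns structures and first integrals that do not depend on time. Systems with $ABC=0$ or with self-interaction terms are not covered.
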